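# Feeble viscosity solutions are minimisers when the singular fluxes have zero length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F:\mathbb R^n\to\mathbb R$ be convex and $C^2$ outside a closed set $K$. A feeble viscosity solution of $D^2F(Du):D^2u=0$ is tested only at gradients outside $K$. We prove that continuous Sobolev feeble solutions are exactly the continuous local minimisers of $\int F(Du)$, under the single hypothesis $\mathcal H^1(\partial F(K))=0$. No growth, coercivity or strict convexity is needed, and $D^2F$ may blow up at any rate near $K$. For isotropic problems in dimension $n\ge2$ the hypothesis is also necessary. We also prove that a closed set $K$ can be ignored for all $C^1$ integrands if and only if it is countable.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is open, $F:\mathbb R^n\to\mathbb R$ is convex, $K\subset\mathbb R^n$ is closed, and $F\in C^2(\mathbb R^n\setminus K)$. We write $X:Y=\operatorname{tr}(XY)$ and $\partial F(K)=\bigcup_{p\in K}\partial F(p)$, where $\partial F$ is the subdifferential.

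A function $u\in C(\Omega)$ is a **feeble subsolution** if
$$D^2F(D\varphi(x)):D^2\varphi(x)\ge0$$
whenever $\varphi$ is $C^2$ near $x$, $u-\varphi$ has a local maximum at $x$, and $D\varphi(x)\notin K$. Feeble supersolutions are defined symmetrically, and a feeble solution is both.

A function $u\in W^{1,1}_{\rm loc}(\Omega)$ is a **local minimiser** if $F(Du)\in L^1_{\rm loc}$ and
$$\int_UF(Du)\le\int_UF(Du-Dz)$$
for all open $U\Subset\Omega$ and all $z\in W^{1,1}$ with compact support in $U$. It is a **subminimiser** if this holds for $z\ge0$, and a **superminimiser** if it holds for $z\le0$. Splitting $z=z^+-z^-$ shows that $u$ is a local minimiser exactly when it is both.

### Previous results

For the $p$-Laplacian, with $K=\{0\}$, Juutinen, Lindqvist and Manfredi [JLM] proved that viscosity and weak solutions coincide. Julin and Juutinen [JJ] gave a direct proof by infimal convolution.

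For general $F$, the best result I know is that of Katzourakis [K, Theorem 1]. He proves that continuous local minimisers are feeble solutions for every $K$. He proves the converse, for $u\in W^{1,1}_{\rm loc}$, when all of the following hold:

1. $F\in C^1$, $F\ge0$ and $K=\{F=0\}=\{0\}$.
2. $\displaystyle\int_0^1\frac1t\int_0^t\sup_{s<|p|<1}\Delta F(p)\,ds\,dt<\infty$.
3. Either $u$ is locally Lipschitz, or $\Delta F$ is bounded at infinity and, for some $r>1$ and $c>0$,
$$(DF(p)-DF(q))\cdot(p-q)\ge c|p-q|^r,\qquad |DF(p)|\le c^{-1}|p|^{r-1}.$$

He leaves open the congested traffic integrand $F(p)=(|p|-1)_+^q$, $q>1$, for which $K$ is a sphere. For such integrands with a source term, Ciraolo [C] derived a viscosity equation satisfied by minimisers.

Other equivalence theorems treat variable exponents [JLP, S], lower-order terms [MO] and double phase operators [FZ, FRZ]. They concern specific power-type operators whose only singular gradient is $0$. We do not consider $x$-dependence or lower-order terms here.

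### New results

Our only hypothesis is
$$\mathcal H^1(\partial F(K))=0.\tag{Z}$$
A nonempty convex set of zero length is a point, so (Z) implies $F\in C^1(\mathbb R^n)$.

Given $u\in C(\Omega)$, a **cap** is a pair $(U,\varphi)$ with $U\Subset\Omega$ open, $\varphi$ Lipschitz on $\overline U$, and $\varphi>u$ on $\partial U$. We write $U_\varphi=\{x\in U:u(x)>\varphi(x)\}$. Note that $U_\varphi\Subset U$.

**Theorem 1.** *Assume* (Z). *For $u\in C(\Omega)\cap W^{1,1}_{\rm loc}(\Omega)$ the following are equivalent.*

*(a) $u$ is a feeble subsolution.*

*(b) $u$ is a subminimiser.*

*(c) $F(Du)$, $DF(Du)$ and $DF(Du)\cdot Du$ are locally integrable, and for every cap*
$$\int_{U_\varphi}DF(Du)\cdot(Du-D\varphi)\le0.$$

*Condition (c) implies $\operatorname{div}DF(Du)\ge0$ in distributions, and is equivalent to it if $u$ is locally Lipschitz. If $F(p)/|p|\to\infty$ as $|p|\to\infty$, then every feeble subsolution automatically belongs to $W^{1,1}_{\rm loc}(\Omega)$. The corresponding statements hold for supersolutions and for solutions.*

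Hypothesis (Z) holds in each of the following cases.

* $F\in C^1$ and $K$ is countable. Already for $K=\{0\}$, this removes assumptions 2 and 3 above, as well as the assumption $\{F=0\}=\{0\}$.
* $F\in C^{1,\alpha}_{\rm loc}$ and $\mathcal H^\alpha(K)=0$, where $0<\alpha\le1$.
* $F\in C^1$ and $K\subset\operatorname{argmin}F$. This settles the congested traffic case for every $q>1$.

The second theorem shows that these results are sharp. Say that **$K$ is removable for $F$** if, on every open set, every feeble solution in $W^{1,1}_{\rm loc}$ is a local minimiser.

**Theorem 2.**

*(A) A closed set $K$ is removable for all convex $F\in C^1(\mathbb R^n)\cap C^2(\mathbb R^n\setminus K)$ if and only if $K$ is countable.*

*(B) Let $0<\alpha\le1$. A compact subset $K$ of a line is removable for all convex $F\in C^{1,\alpha}_{\rm loc}(\mathbb R^n)\cap C^2(\mathbb R^n\setminus K)$ if and only if $\mathcal H^\alpha(K)=0$.*

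*(C) Let $n\ge2$, and let $F$ and $K$ be rotation invariant. Then $K$ is removable for $F$ if and only if* (Z) *holds.*

For example, (C) shows that $\{0\}$ is not removable for the uniformly convex integrand $|p|+|p|^2$. So differentiability cannot be dropped even when $K$ is a point.

**Method.** As in [JJ] and [K], we regularise by sup-convolution. Those papers choose a radial kernel flat enough to cancel the singularity of $D^2F$. We instead use (Z) to build a convex Hamiltonian $H$ whose gradient is small and whose Hessian is much larger than $D^2F$ near $K$. We then apply the Hopf–Lax formula for $H$. The small gradient keeps the result $v$ close to $u$. The bound $D^2v\ge-D^2H(Dv)^{-1}$ supplies, up to a small error, the differential inequality at the gradients where no test is available.

A subscript $\sigma$ denotes convolution with a smooth nonnegative radial mollifier supported in $B_\sigma$. A star denotes the Legendre transform.

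## 2. Regularisation

**Lemma 3.** *Assume* (Z), *and let $L,\varepsilon>0$. There are a convex $\varepsilon$-Lipschitz function $G:\mathbb R^n\to\mathbb R$ and an open set $N\supset K\cap\overline B_L$ such that $G-F$ is locally convex in $N$.*

*Proof.* The set $S=DF(K\cap\overline B_L)$ is compact and $\mathcal H^1$-null. Cover it by finitely many open balls $B_{r_i}(\xi_i)$ with $\xi_i\in S$ and $\sum r_i\le\varepsilon$. Put
$$G_i(p)=\inf_{q\in\mathbb R^n}\{F(q)-\xi_i\cdot q+r_i|p-q|\},\qquad N_i=\{p:|DF(p)-\xi_i|<r_i\}.$$
Since $\xi_i$ is a value of $DF$, the function $F(q)-\xi_i\cdot q$ is bounded below. Hence $G_i$ is finite, convex and $r_i$-Lipschitz. For $p\in N_i$, convexity gives
$$F(q)-\xi_i\cdot q\ge F(p)-\xi_i\cdot p-r_i|p-q|\quad\text{for all }q,$$
so $G_i(p)=F(p)-\xi_i\cdot p$.

Take $G=\sum G_i$ and $N=\bigcup N_i$. On the open set $N_i$, the function $G-F$ agrees with the convex function $\sum_{j\ne i}G_j-\xi_i\cdot p$. ∎

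We use Aleksandrov's theorem in the following form [EG, Chapter 6]. A semiconvex function $v$ has a second-order Taylor expansion at almost every point, and its pointwise Hessian satisfies $D^2v_\sigma\to D^2v$ almost everywhere. The next lemma is the Fatou argument of [JJ].

**Lemma 4.** *Let $v$ be Lipschitz and semiconvex on $\mathbb R^n$, and let $\Phi\in C^2(\mathbb R^n)$ be convex. If $D^2\Phi(Dv):D^2v\ge-\tau$ a.e. in an open set $U$, then*
$$\int D\Phi(Dv)\cdot Dz\le\tau\int z$$
*for every Lipschitz $z\ge0$ with compact support in $U$.*

*Proof.* Integration by parts gives
$$-\int D\Phi(Dv_\sigma)\cdot Dz=\int z\,D^2\Phi(Dv_\sigma):D^2v_\sigma.$$
We have $|Dv_\sigma|\le C$ and $D^2v_\sigma\ge-CI$, so the integrand on the right is bounded below uniformly in $\sigma$. Let $\sigma\to0$, using dominated convergence on the left and Fatou's lemma on the right. ∎

**Proposition 5.** *Assume* (Z). *Let $u\in C(\Omega)$ be a feeble subsolution and let $U\Subset\Omega$ be open. There are Lipschitz functions $v_j$ converging to $u$ uniformly on $\overline U$, and smooth convex functions $F_j\ge F$ converging to $F$ locally uniformly, such that*
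$$\int DF_j(Dv_j)\cdot Dz\le\frac1j\int z\tag{1}$$
*for every Lipschitz $z\ge0$ with compact support in $U$.*

*Proof.* Fix $\tau\in(0,1)$.

*Step 1: reduction to a Lipschitz function.* Choose $d>0$ with $W=\{\operatorname{dist}(\cdot,U)\le2d\}\subset\Omega$, and let $U'=\{\operatorname{dist}(\cdot,U)<d\}$. Define the $L$-Lipschitz function
$$w(x)=\max_{y\in W}\{u(y)-L|x-y|\},\qquad x\in\mathbb R^n.$$
For $x\in W$, every maximiser satisfies $|x-y|\le L^{-1}\operatorname{osc}_Wu$. Fix $L$ so large that $|w-u|\le\tau$ on $W$ and all maximisers for $x\in U'$ are interior to $W$.

For $x\in U'$ and a maximiser $y$, we have $u(y+h)-L|x-y|\le w(x+h)$ for small $h$, with equality at $h=0$. Thus an upper test function for $w$ at $x$ translates to one for $u$ at $y$. So $w$ is a feeble subsolution in $U'$.

*Step 2: the Hamiltonian.* Put $\rho=\min(d/2,\tau/L)$ and $\delta=\rho/(2L)$. Take $G$ and $N$ from Lemma 3 with $\varepsilon=\tau\rho/2$. Choose an open set $N'$ with $K\cap\overline B_L\subset N'\Subset N$.

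The compact set $\overline B_L\setminus N'$ misses $K$, so $D^2F_\sigma\to D^2F$ uniformly on it. Let $\kappa=\min(\tau,\tau\delta/2)$. Fix $\sigma\le\tau$ so small that
$$D^2F_\sigma\le D^2G_\sigma\ \text{ on }N',\qquad \|D^2F_\sigma-D^2F\|\le\kappa\ \text{ on }\overline B_L\setminus N',\tag{2}$$
where $\|\cdot\|$ is the operator norm. Define
$$H(p)=\frac{G_\sigma(p)-G_\sigma(0)}{\tau}+\frac\delta2|p|^2,\qquad\psi=H^*.$$
Then $H$ is smooth, $D^2H\ge\delta I$, and $|DH|\le\rho$ on $\overline B_L$. Consequently $\psi$ is smooth and superlinear, $D\psi$ is the inverse map of $DH$, and
$$D^2\psi(DH(p))=D^2H(p)^{-1}\le\delta^{-1}I.$$
Also $\min\psi=\psi(DH(0))=-H(0)=0$.

*Step 3: the Hopf–Lax regularisation.* Let
$$v(x)=\max_{y\in\mathbb R^n}\{w(x+y)-\psi(y)\}=\max_{y\in\mathbb R^n}\{w(y)-\psi(y-x)\}.$$
The first formula shows that $v$ is $L$-Lipschitz, and the second that it is semiconvex.

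If $y$ is a maximiser in the first formula, then $\psi(y+h)-\psi(y)\ge-L|h|$ for all $h$. Hence $|D\psi(y)|\le L$, and therefore $|y|=|DH(D\psi(y))|\le\rho$. It follows that $v\le w+L\rho$. Choosing $y=DH(0)$ gives $v\ge w-L\rho$. Thus $|v-u|\le2\tau$ on $\overline U$.

*Step 4: the differential inequality.* Let $x\in U$ be a point where $v$ has a second-order expansion. Put $p=Dv(x)\in\overline B_L$ and $X=D^2v(x)$. Let $y$ be a maximiser in the first formula, so that $x+y\in U'$. Both inequalities
$$v(x+h)\ge w(x+y+h)-\psi(y),\qquad v(x+h)\ge w(x+y)-\psi(y-h)$$
are equalities at $h=0$.

By the first, for each $s>0$ a quadratic polynomial with gradient $p$ and Hessian $X+sI$ touches $w$ from above at $x+y$. Letting $s\downarrow0$ gives
$$D^2F(p):X\ge0\qquad\text{if }p\notin K.\tag{3}$$
By the second, $p=D\psi(y)$ and
$$X\ge-D^2\psi(y)=-D^2H(p)^{-1}\ge-\delta^{-1}I.\tag{4}$$

Let $\Phi=F_\sigma+\frac\kappa2|\cdot|^2$. There are two cases.

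If $p\in N'$, then $0\le D^2F_\sigma(p)\le\tau D^2H(p)$ by (2). So (4) gives
$$D^2\Phi(p):X\ge-D^2F_\sigma(p):D^2H(p)^{-1}-\frac{n\kappa}\delta\ge-n\tau-\frac{n\kappa}{\delta}\ge-2n\tau.$$

If $p\notin N'$, then $p\notin K$, and $R=D^2\Phi(p)-D^2F(p)$ satisfies $0\le R\le2\kappa I$ by (2). So (3) and (4) give
$$D^2\Phi(p):X\ge R:X\ge-\frac{2n\kappa}\delta\ge-2n\tau.$$

Therefore $D^2\Phi(Dv):D^2v\ge-2n\tau$ a.e. in $U$. Take $\tau=1/(2nj)$, $v_j=v$ and $F_j=\Phi$. Lemma 4 gives (1). Jensen's inequality gives $F_j\ge F$. Finally $F_j\to F$ locally uniformly, because $\sigma,\kappa\le\tau$. ∎

## 3. Proof of Theorem 1

Replacing $(u,F,K)$ by $(-u,F(-\,\cdot),-K)$ exchanges subsolutions and supersolutions and preserves (Z). So it suffices to treat subsolutions.

Subtracting an affine function from $F$ affects neither the hypotheses nor the conclusions, since $\int Dz=0$ for compactly supported $z\in W^{1,1}$. We may therefore assume $F\ge F(0)=0$. Then also $F^*\ge0$.

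We use the intermediate condition
$$\int_{U_\varphi}F(Du)\le\int_{U_\varphi}F(D\varphi)\qquad\text{for every cap }(U,\varphi).\tag{E}$$

Every $O\Subset\Omega$ lies in $U_{\varphi+2}$ for some cap. Indeed, take $O\Subset U\Subset\Omega$ and $\varphi=k-M\zeta$, where $k>\max_{\overline U}u$, the function $\zeta\in C_c^\infty(U)$ equals $1$ on $O$, and $M$ is large. In particular, (E) implies $F(Du)\in L^1_{\rm loc}$.

The truncations below are of the kind used to study the Lavrentiev phenomenon and the Euler–Lagrange equation without growth conditions; compare [BMT, BCM].

**(a) ⇒ (E), and Sobolev regularity.** At first assume only that $u$ is a continuous feeble subsolution. Fix a cap $(U,\varphi)$ and $t>0$. Take $v_j,F_j$ from Proposition 5, and put $z_j=(v_j-\varphi-t)^+\mathbf 1_U$. For large $j$,
$$U_{\varphi+2t}\subset\{z_j>0\}\subset U_\varphi.$$
By convexity and (1),
$$\int_{\{z_j>0\}}\big(F_j(Dv_j)-F_j(D\varphi)\big)\le\int DF_j(Dv_j)\cdot Dz_j\le\frac1j\int z_j\longrightarrow0.$$
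Since $F_j\ge F\ge0$ and $D\varphi$ is bounded, we obtain
$$\limsup_{j\to\infty}\int_{U_{\varphi+2t}}F(Dv_j)\le\int_{U_\varphi}F(D\varphi).\tag{5}$$

If $F$ is superlinear, (5) makes $(Dv_j)$ equi-integrable on $U_{\varphi+2t}$, hence weakly precompact in $L^1$ there. As $v_j\to u$ uniformly, this proves $u\in W^{1,1}_{\rm loc}(\Omega)$.

Now drop superlinearity and assume $u\in W^{1,1}_{\rm loc}$. We use Serrin's classical semicontinuity argument. For $O\Subset U_{\varphi+2t}$ and small $\sigma$, Jensen's inequality and (5) give
$$\int_OF(Du_\sigma)=\lim_{j\to\infty}\int_OF(D(v_j)_\sigma)\le\int_{U_\varphi}F(D\varphi).$$
Let $\sigma\to0$ using Fatou's lemma. Then let $O\uparrow U_{\varphi+2t}$ and $t\downarrow0$. This gives (E).

**(E) ⇒ (b).** Let $0\le z\in W^{1,1}$ have compact support in $U\Subset\Omega$, and put $w=u-z$. We may assume $\int_UF(Dw)<\infty$, so that $F(Dw)\in L^1_{\rm loc}(\Omega)$. Choose $t>0$ with $|\{z=t\}|=0$.

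Near $\partial U$ we have $w=u$, which is continuous. So $(U,w_\sigma+t)$ is a cap for small $\sigma$. Put $E_\sigma=U_{w_\sigma+t}$. By (E) and Jensen's inequality,
$$\int_{E_\sigma}F(Du)\le\int_{E_\sigma}F(Dw_\sigma)\le\int_{E_\sigma}\big(F(Dw)\big)_\sigma.$$
As $\sigma\to0$, we have $\mathbf 1_{E_\sigma}\to\mathbf 1_{\{z>t\}}$ a.e. and $(F(Dw))_\sigma\to F(Dw)$ in $L^1(U)$. Hence
$$\int_{\{z>t\}}F(Du)\le\int_{\{z>t\}}F(Dw).$$
Let $t\downarrow0$ through admissible values. Since $Dw=Du$ a.e. on $\{z=0\}$, (b) follows.

**(b) ⇒ (c).** Write $A=DF(Du)$ and fix a cap. For $0<s\le1$ put
$$q_s=\frac{F(Du+s(D\varphi-Du))-F(Du)}s.$$
Using $z=s(u-\varphi)^+\mathbf 1_U$ in (b) gives $\int_{U_\varphi}q_s\ge0$. By convexity, $q_s\le q_1\in L^1(U_\varphi)$, and $q_s$ decreases to $A\cdot(D\varphi-Du)$ as $s\downarrow0$. By monotone convergence, $A\cdot(Du-D\varphi)$ is integrable on $U_\varphi$ and has nonpositive integral.

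Next, $A\cdot Du=F(Du)+F^*(A)$ and $2A\cdot D\varphi\le F^*(A)+F(2D\varphi)$. Therefore
$$0\le F^*(A)\le2A\cdot(Du-D\varphi)+F(2D\varphi).$$
So $F^*(A)$ and $A\cdot Du$ are locally integrable. So is $A$, because $|A|\le F^*(A)+\max_{\overline B_1}F$.

**(c) ⇒ (E).** This follows from $F(Du)-F(D\varphi)\le A\cdot(Du-D\varphi)$.

**(E) ⇒ (a).** This is the argument of [K]. Suppose that a test function $\varphi$ violates (a) at $x_0$. Add a constant and $|x-x_0|^4$ to $\varphi$. We then find a closed ball $\overline B$ about $x_0$ on which $\varphi\ge u$ with equality exactly at $x_0$, $D\varphi\notin K$, and $\operatorname{div}DF(D\varphi)\le-c<0$. For small $t>0$, the pair $(B,\varphi-t)$ is a cap. With $z=(u-\varphi+t)^+\mathbf 1_B$,
$$0\ge\int_{\{z>0\}}\big(F(Du)-F(D\varphi)\big)\ge\int DF(D\varphi)\cdot Dz\ge c\int z>0,$$
a contradiction.

**The distributional inequality.** Assume (c). Let $0\le\zeta\in C_c^\infty(U)$ with $U\Subset\Omega$, and let $k>\max_{\overline U}u$. The cap $(U,k-\zeta/\varepsilon)$ gives
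$$\int_{U\cap\{\zeta>\varepsilon(k-u)\}}A\cdot(\varepsilon Du+D\zeta)\le0.$$
Letting $\varepsilon\downarrow0$ gives $\int A\cdot D\zeta\le0$. Conversely, if $u$ is locally Lipschitz, then $A$ is locally bounded. The distributional inequality then extends to the test function $(u-\varphi)^+\mathbf 1_U$, which gives (c). ∎

Two parts of this proof did not use (Z), and we need them below. Continuous local minimisers are always feeble solutions, since (b) trivially implies (E). If $F\in C^1$, they also satisfy $\operatorname{div}DF(Du)=0$ in distributions.

**Corollary 6.** *Assume* (Z).

*(i) Let $F$ be strictly convex and superlinear, and let $\Omega$ be bounded. Let $u,v\in C(\overline\Omega)$ be a feeble subsolution and a feeble supersolution with $u\le v$ on $\partial\Omega$. Then $u\le v$ in $\Omega$.*

*(ii) If $u\in C^1(\Omega)$ satisfies $\operatorname{div}DF(Du)=0$ in the open set $\{u\ne0,\ Du\notin K\}$, then it does so in $\Omega$.*

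Part (ii) is a Radó-type theorem in the spirit of Juutinen and Lindqvist [JL].

*Proof.* (i) For $t>0$, the function $z=\frac12(u-v-t)^+$ has compact support in $\Omega$. By Theorem 1 we may compare $u$ with $u-z$ and $v$ with $v+z$. Adding the two inequalities gives
$$\int_{\{z>0\}}\Big(F(Du)+F(Dv)-2F\big(\tfrac{Du+Dv}2\big)\Big)\le0.$$
Strict convexity gives $Dz=0$ a.e., so $z=0$.

(ii) The set $K'=K\cup\{0\}$ also satisfies (Z). In the open set $\{Du\notin K'\}$, the level set $\{u=0\}$ is a $C^1$ hypersurface. Such a hypersurface is removable for a continuous divergence-free field, by the divergence theorem on its two sides. So $u$ is a feeble solution relative to $K'$ in that open set. At all other points there is nothing to test. Apply Theorem 1 in $\Omega$. ∎

**Remark.** Apart from $F\in C^1$, hypothesis (Z) was used only through the conclusion of Lemma 3. That conclusion also holds if $F\in C^{1,1}_{\rm loc}$ and the projections of $K$ on the $n$ coordinate axes are Lebesgue null. To see this, take $G(p)=\sum g_i(p_i)$ with $g_i'(0)=0$ and $g_i''=\Lambda\mathbf 1_{O_i}$. Here $\Lambda$ bounds $D^2F$ on $B_{L+1}$, and $O_i$ is an open set of small measure containing the $i$-th projection. So Theorem 1 holds in this case too. In particular, (Z) is not necessary for every individual anisotropic pair $(F,K)$.

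## 4. Proof of Theorem 2

All three "if" statements follow from Theorem 1. It remains to construct counterexamples. Rigid motions of gradient space are harmless: they correspond to rotating $x$ and adding a linear function to $u$. We write $p=(p_1,p')\in\mathbb R\times\mathbb R^{n-1}$.

### 4.1. Part (B)

Let $K=T\times\{0\}$ with $\mathcal H^\alpha(T)>0$. Frostman's lemma gives a probability measure $\mu$ on $T$ with $\mu(I)\le C|I|^\alpha$ for all intervals $I$. Let $f'(t)=\mu((-\infty,t])$, and put
$$F(p)=\int_{\mathbb R^{n-1}}f(p_1+p'\cdot z)\,\eta(z)\,dz,$$
where $\eta$ is a radial mollifier. If $n=1$, take $F=f$.

Then $F$ is convex and $C^{1,\alpha}$. It is smooth where $p'\ne0$, being there a mollification of $f$ at scale $|p'|$. It is affine near each point $(t,0)$ with $t\notin T$. Hence $F\in C^2(\mathbb R^n\setminus K)$, and $u=x_1^2/2$ is a feeble solution. But $DF(Du)=f'(x_1)e_1$ is not divergence-free, so $u$ is not a local minimiser. ∎

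Here $DF(K)$ is a segment. Multiplying $F$ by a small constant shows that no positive bound on $\mathcal H^1(\partial F(K))$ can replace (Z).

### 4.2. Part (A)

We first pass a curve of finite total curvature through a Cantor subset of $K$.

**Lemma 7.** *Let $K$ be closed and uncountable. After a rotation, there are a Cantor set $T\subset\mathbb R$ with convex hull $[a,b]$ and a Lipschitz map $\gamma:[a,b]\to\mathbb R^{n-1}$ such that $\gamma$ is affine on each gap of $T$, $\gamma'\in BV$, and*
$$\mathcal C:=\{(t,\gamma(t)):t\in T\}\subset K.$$

*Proof.* Let $P\subset K$ be a nonempty compact perfect set, and write $e(x,y)=(y-x)/|y-x|$. Consider pairs $(V,O)$ with $V\subset P$ nonempty and relatively open, and $O\subset S^{n-1}$ open. Call such a pair *good* if every nonempty relatively open subset of $V$ contains points $x\neq y$ with $e(x,y)\in O$. The pair $(P,S^{n-1})$ is good.

Every good pair $(V,O)$ can be refined to a good pair $(V',O')$ with $V'\subset V$ and $O'\subset O$ of arbitrarily small diameter. Indeed, write $O$ as a finite union of small open sets $O_i$. If no pair $(V',O_i)$ with $V'\subset V$ were good, we could shrink $V$ successively to exclude all directions in $O_1$, then in $O_2$, and so on. This would contradict the goodness of $(V,O)$. Shrinking $V'$ further preserves goodness.

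We now construct good pairs $(V_s,O_s)$, indexed by finite binary words $s$, with both diameters at most $4^{-|s|-1}$, such that:

* $\overline V_{s0}$ and $\overline V_{s1}$ are disjoint subsets of $V_s$;
* $O_{s0},O_{s1}\subset O_s$;
* $e(x,y)\in O_s$ for all $x\in\overline V_{s0}$ and $y\in\overline V_{s1}$.

For the inductive step, choose $x,y\in V_s$ with $e(x,y)\in O_s$, take small neighbourhoods of these two points, and refine.

Let $\mathcal C=\bigcap_k\bigcup_{|s|=k}\overline V_s$ and $\mathcal C_s=\mathcal C\cap\overline V_s$. If $x,y\in\mathcal C_s$ and $x$ precedes $y$ lexicographically, then $e(x,y)\in O_s$. Rotate so that $e_1\in O_\emptyset$. Then all these directions have first component at least $3/4$. So the first coordinate maps $\mathcal C$ homeomorphically, and in an order-preserving way, onto a Cantor set $T$. Moreover, the slopes of any two chords of $\mathcal C_s$ differ by at most $c\,4^{-|s|}$, with $c$ absolute.

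Let $I_s$ be the convex hull of the projection of $\mathcal C_s$. Let $\gamma_k$ be the piecewise affine map whose graph interpolates $\mathcal C$ at the endpoints of the $2^k$ disjoint intervals $I_s$ with $|s|=k$. The function $\gamma_{k+1}'-\gamma_k'$ vanishes outside these intervals. On each of them it is a step function with three pieces, bounded by $c\,4^{-k}$. Its total variation is therefore at most $6c\,2^{-k}$.

Thus $\gamma_k'$ converges in $BV$ and in $L^\infty$. The limit $\gamma=\lim\gamma_k$ is affine on the gaps of $T$. Its graph contains $\mathcal C$, because the endpoints of the $I_s$ are dense in $T$. ∎

Let $\Gamma$ be the graph of $\gamma$. Choose a nonatomic probability measure $\mu$ with support exactly $T$, and let $f'(t)=\mu((-\infty,t])$.

**Lemma 8.** *There is a convex $F\in C^1(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\mathcal C)$ such that*
$$DF(p)=f'(p_1)e_1\ \text{ on }\Gamma,\qquad D^2F=0\ \text{ on }\Gamma\setminus\mathcal C.\tag{6}$$

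*Proof.* The function $F_0(p)=f(p_1)$ is convex and $C^1$, and it is locally affine on $Y=\{p_1\notin T\}$. We first make it locally uniformly convex off $\Gamma$, and then smooth it.

*Step 1.* Let $g$ be the convex envelope of the function equal to $F_0$ on $\Gamma$ and to $+\infty$ elsewhere. Since $\Gamma$ is compact, $g$ is lower semicontinuous, and its finite values are attained by finite convex combinations.

We claim that $g(q)>F_0(q)$ for $q\notin\Gamma$. Otherwise $q=\sum\lambda_ip^i$ is a convex combination with $p^i\in\Gamma$, $\lambda_i>0$ and $\sum\lambda_if(p^i_1)\le f(q_1)$. Then $f$ is affine on the convex hull of the numbers $p_1^i$. This hull is therefore a point or lies in the closure of one gap of $T$. So $\gamma$ is affine on it, and $q\in\Gamma$, a contradiction.

Since $g$ is the supremum of its affine minorants, each $q\notin\Gamma$ admits an affine function that is below $F_0$ on $\Gamma$ and above $F_0$ at $q$, both strictly. Adding a small multiple of $|p|^2$ gives a uniformly convex quadratic $Q$ with the same two properties. Form the regularised maximum
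$$M_q=\tfrac12\big(F_0+Q+\theta(F_0-Q)\big),$$
where $\theta$ is smooth and convex and $\theta(t)=|t|$ outside a sufficiently small interval about $0$. Because $|\theta'|\le1$, this expression is a convex function of $(F_0,Q)$ that is nondecreasing in each variable. So $M_q$ is convex. It is also $C^1$, smooth on $Y$, equal to $F_0$ near $\Gamma$, and equal to $Q$ in a neighbourhood of $q$.

Choose points $q_j$ whose neighbourhoods cover $\mathbb R^n\setminus\Gamma$. Choose $c_j>0$ with $\sum c_j=1$, decreasing so fast that $\Phi_0=\sum c_jM_{q_j}$ converges in $C^1_{\rm loc}(\mathbb R^n)$ and in $C^2_{\rm loc}(Y)$. Then $\Phi_0$ is convex, satisfies (6), and is locally uniformly convex off $\Gamma$.

*Step 2.* We use the classical patching method; compare [GW]. The set $\Sigma=\{p_1\in T\}\setminus\mathcal C$ misses $\Gamma$ and is relatively closed in $\mathbb R^n\setminus\mathcal C$. Cover it by open balls $B^j$ whose closed doubles miss $\Gamma$ and form a locally finite family in $\mathbb R^n\setminus\mathcal C$. Take $\chi_j\in C_c^\infty(2B^j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $B^j$. Define inductively
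$$\Phi_j=\Phi_{j-1}+\chi_jh_j,\qquad h_j=(\Phi_{j-1})_{\sigma_j}-\Phi_{j-1}.$$
In distributions,
$$D^2\Phi_j=\chi_jD^2(\Phi_{j-1})_{\sigma_j}+(1-\chi_j)D^2\Phi_{j-1}+D\chi_j\otimes Dh_j+Dh_j\otimes D\chi_j+h_jD^2\chi_j.$$
The last three terms tend to zero uniformly as $\sigma_j\to0$, because $\Phi_{j-1}\in C^1$. Near $\operatorname{supp}\chi_j$, the sum of the first two is bounded below by a fixed positive multiple of $I$. So for small $\sigma_j$, the function $\Phi_j$ is convex and locally uniformly convex off $\Gamma$, and $\|\Phi_j-\Phi_{j-1}\|_{C^1}\le2^{-j}$. Moreover, $\Phi_j$ is $C^2$ on $B^j$ and on every open set where $\Phi_{j-1}$ is $C^2$, and $\Phi_j=\Phi_0$ near $\Gamma$.

The sequence $(\Phi_j)$ converges in $C^1_{\rm loc}(\mathbb R^n)$ and is locally eventually constant off $\mathcal C$. Its limit is the required $F$. ∎

*Proof of (A).* Take $F$ from Lemma 8. Since $\mathcal C\subset K$, it is $C^2$ off $K$. Let $\beta$ be a Lipschitz function on $[a,b]$ whose second derivative is the total variation measure $|\gamma''|$. On $\Omega=\mathbb R\times\{|x'|<1\}$ define
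$$u(x)=\min_{t\in[a,b]}g_x(t),\qquad g_x(t)=tx_1+\gamma(t)\cdot x'+\beta(t).$$
The function $u$ is concave and Lipschitz. As measures, $g_x''\ge(1-|x'|)|\gamma''|$. Hence the minimisers of $g_x$ form an interval $J_x$, possibly a point, on which $\gamma$ is affine. The superdifferential of $u$ at $x$ is therefore
$$\operatorname{conv}\{(t,\gamma(t)):t\in J_x\}\subset\Gamma.$$

The gradient of any test function touching a concave function, from either side, belongs to its superdifferential. If such a gradient lies outside $K$, then it lies in $\Gamma\setminus\mathcal C$, where $D^2F=0$. So $u$ is a feeble solution.

On the other hand, (6) gives $DF(Du)=f'(\partial_1u)e_1$ a.e. For large positive $x_1$ we have $J_x=\{a\}$, and this field equals $0$. For large negative $x_1$ we have $J_x=\{b\}$, and it equals $e_1$. A divergence-free field parallel to $e_1$ in the cylinder $\Omega$ is independent of $x_1$. So $\operatorname{div}DF(Du)\ne0$, and $u$ is not a local minimiser. ∎

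### 4.3. Part (C)

Write $F(p)=f(|p|)$, normalised by $f(0)=0$, and $K=\{p:|p|\in R\}$ with $R\subset[0,\infty)$ closed. Suppose that (Z) fails. Then $f'(t+)>0$ for some $t\in R$, since otherwise $\partial F(K)\subset\{0\}$. Thus $t_0=\max\{s:f(s)=0\}$ is finite and $R$ meets $[t_0,\infty)$.

*Case 1: $R$ contains some $t>t_0$.* The function $u=t|x|$ is a feeble solution on $\mathbb R^n\setminus\{0\}$, because $Du\in K$ everywhere. Change its radial slope to $2t$ on $1<|x|<2$ and to $0$ on $m<|x|<m+1$. This is a compactly supported variation. It changes the energy by
$$(f(2t)-f(t))\,|B_2\setminus B_1|-f(t)\,|B_{m+1}\setminus B_m|,$$
which is negative for large $m$, since $n\ge2$ and $f(t)>0$.

In the remaining cases $\max R=t_0$, $\lambda:=f'(t_0+)>0$, and $f\in C^2(t_0,\infty)$.

*Case 2: $f$ is affine on $[t_0,t_1]$ for some $t_1>t_0$.* Take $t\in(t_0,t_1)$ and $u=t\sin x_1$ on $\mathbb R^n$. Then $\partial_{11}F(Du)=0$ wherever $Du\notin K$, so $u$ is a feeble solution. For large $m$, its energy in $B_m$ is at least $cm^n$. Cutting $u$ off to zero in $B_{m-1}$ gives a competitor with energy $O(m^{n-1})$. So $u$ is not a local minimiser.

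*Case 3: $f'>\lambda$ on $(t_0,\infty)$.* Define $r_0\in(0,1)$ by $\lambda r_0^{1-n}=f'(t_0+1)$. For $r_0<r<1$, let $g(r)$ be the least $t>t_0$ with $f'(t)=\lambda r^{1-n}$. Then $g$ is bounded and monotone, and $g(1-)=t_0$. For $r\ge1$ put $g(r)=t_0(2-r)_+$. Define
$$\omega(x)=\int_{|x|}^\infty g(r)\,dr,\qquad|x|>r_0.$$

In the annulus $r_0<|x|<1$, the field $DF(D\omega)=-\lambda x/|x|^n$ is divergence-free. By convexity, $\omega$ is a local minimiser there, and hence a feeble solution. At points with $|x|\ge1$, the function $\omega$ is differentiable and $|D\omega|\le t_0$. Such a gradient either lies in $K$ or has a neighbourhood on which $F=0$. So $\omega$ is a feeble solution on $\{|x|>r_0\}$. It vanishes for $|x|\ge2$.

Let $\Omega$ be $\mathbb R^n$ with the closed balls $\overline B_{r_0}(y)$ removed, where $y$ runs over $\{5,10,\dots,5m\}^n$. Put $u=\sum_y\omega(\cdot-y)$. The summands have disjoint supports, so $u$ is a feeble solution in $\Omega$.

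Fix $r_1\in(r_0,1)$, and let $h$ be the value of $\omega$ on $|x|=r_1$. Let $\zeta=(1-\operatorname{dist}(\cdot,Q))_+$, where $Q=[0,5m+5]^n$. The competitor $\max(u,h\zeta)$ equals $u$ in the annuli $r_0<|x-y|<r_1$ and is constant in the rest of $Q\cap\Omega$. It differs from $u$ only on a compact subset of $\Omega$. Inside $Q$ it saves energy at least
$$m^n\int_{r_1<|x|<1}F(D\omega)=cm^n,\qquad c>0.$$
Outside $Q$ it costs $O(m^{n-1})$. For large $m$, therefore, $u$ is not a local minimiser. ∎
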